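\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\bc}{\mathbf c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Weak type eigenfunctions in arbitrary rank]{Endpoint Fourier restriction and characterization of weak type eigenfunctions on symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
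We extend Kumar's weak $L^2$ theorem for the Poisson transform to symmetric spaces of noncompact type of any rank $r$ and to every real spectral parameter $\lambda$, regular or singular. The Poisson transform of a nonzero $L^2$ function has decreasing rearrangement of exact order $t^{-1/2}(\log t)^{(r-1)/2+d}$, where $d$ counts the indivisible positive roots orthogonal to $\lambda$. The corresponding weak type space characterizes these transforms among joint eigenfunctions. We also estimate the operator norm uniformly in $\lambda$. In rank one the norm from $L^2$ to weak $L^2$ is comparable to $|\bc(\lambda)|\sqrt{\log(e+|\lambda|)}$. Endpoint restriction and spectral projection theorems follow.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of noncompact type and of rank $r$, with boundary $B=K/M$. The Poisson transform is
$$\cP_\lambda F(x)=\int_B e^{(i\lambda+\rho)A(x,b)}F(b)\,db$$
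(the notation is explained in Section 2). It takes values in the space $\mathcal E_\lambda$ of joint eigenfunctions of the invariant differential operators with the same eigenvalues as $\phi_\lambda=\cP_\lambda1$. We study the size of $\cP_\lambda F$ when $F\in L^2(B)$ and $\lambda\in\fa^*$ is real.

Characterizations of Poisson transforms by weak type conditions go back to Sj\"ogren \cite{Sj} and Lohou\'e and Rychener \cite{LR}. Logarithmic corrections depending on the rank already appear in \cite{Sj}. For a real nonzero parameter one has to use the oscillation of the kernel, and Kumar \cite{Ku} proved the following.

\smallskip
{\it Let $r=1$ and $\lambda\neq0$. Then $\|\cP_\lambda F\|_{2,\infty}\le C_\lambda\|F\|_2$, and every element of $\mathcal E_\lambda\cap L^{2,\infty}(X)$ is the Poisson transform of an $L^2$ function.}
\smallskip

In higher rank the closest results are due to Kaizuka. Following a conjecture of Strichartz \cite{Str} and the rank one theorem of Ionescu \cite{Io}, he described $\cP_\lambda L^2(B)$ by the growth of $\int_{B(o,R)}|u|^2$, for regular $\lambda$ in \cite{Ka1} and for singular $\lambda$ in \cite{Ka2}. Such averages do not give the endpoint bound for the distribution function, even in rank one.

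The dependence of $C_\lambda$ on $\lambda$ is a second question. In rank one, the $L^p\to L^{p'}$ norms of the spectral projections were found for $p<2$ in \cite{CH,GL,BD}. Bhowmik and Dewan \cite[Remark 1.3(4)]{BD} pose the endpoint $L^{2,1}\to L^{2,\infty}$ as an open problem.

Write $u^*$ for the decreasing rearrangement, and put
$$\ell(t)=\log(e+|t|),\qquad \|u\|_{\Lambda_\gamma}=\sup_{t>0}\,t^{1/2}\ell(t)^{-\gamma}u^*(t)\qquad(\gamma\ge0).$$
Thus $\Lambda_0=L^{2,\infty}(X)$. Let $d(\lambda)$ be the number of indivisible positive roots orthogonal to $\lambda$. We call $\lambda$ regular if $d(\lambda)=0$. Our main result is the following.

\begin{Theorem}\label{main}
Let $X$ have any rank $r$, let $\lambda\in\fa^*$, and put $\gamma=\frac{r-1}2+d(\lambda)$.
\begin{enumerate}
\item[i)] $\|\cP_\lambda F\|_{\Lambda_\gamma}\le C_\lambda\|F\|_2$ for all $F\in L^2(B)$.
\item[ii)] A function $u\in\mathcal E_\lambda$ lies in $\Lambda_\gamma$ if and only if $u=\cP_\lambda F$ with $F\in L^2(B)$.
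\item[iii)] For every nonzero $F\in L^2(B)$ we have $(\cP_\lambda F)^*(t)\asymp t^{-1/2}(\log t)^{\gamma}$ for $t\ge2$, with constants depending on $\lambda$ and $F$.
\end{enumerate}
\end{Theorem}

Kumar's theorem is the case $\gamma=0$. By ii) and iii), in every other case $\mathcal E_\lambda$ contains no nonzero weak $L^2$ function.

For regular $\lambda$ let $\cN(\lambda)$ be the norm of $\cP_\lambda:L^2(B)\to\Lambda_{(r-1)/2}$.

\begin{Theorem}\label{norm}
There is a constant $C$, depending only on $X$, such that for all regular $\lambda$,
$$C^{-1}|\bc(\lambda)|\le\cN(\lambda)\le C\,|\bc(\lambda)|\,\ell(\lambda)^{r/2}.$$
For each $\varepsilon>0$ we have $\cN(\lambda)\asymp|\bc(\lambda)|\,\ell(\lambda)^{r/2}$ on the set of $\lambda\ne0$ with $|\langle\lambda,\alpha\rangle|\ge\varepsilon|\lambda|$ for all roots $\alpha$. In particular, if $r=1$, then
$$\|\cP_\lambda\|_{L^2(B)\to L^{2,\infty}(X)}\asymp|\bc(\lambda)|\sqrt{\log(e+|\lambda|)}\qquad\text{for all }\lambda\neq0.$$
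\end{Theorem}

This solves the problem of Bhowmik and Dewan for rank one symmetric spaces (Corollary \ref{proj}). We do not treat nonsymmetric Damek--Ricci spaces. Nor do we determine the exact logarithmic factor when $r\ge2$ and $\lambda$ is large and close to a wall. Remark \ref{wall} shows that it can be smaller there.

The proof regards $\cP_\lambda F$ as a matrix coefficient of the principal series. We write the spherical vector as an alternating sum of intertwining operators applied to vectors that vanish to high order off the open Bruhat cell (Lemma \ref{decomp}). This replaces the maximal singular integral of \cite{Ku}. The formula is modelled on Casselman's basis for $p$-adic groups \cite{Ca}, and is related by duality to the uniqueness theorem of van den Ban and Schlichtkrull \cite{BS}. For the lower bound in Theorem \ref{norm} we superpose, along a Cantor set, Knapp examples concentrated on flats (for the latter see \cite{Ma,HHH}).

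\section{Notation and Preliminaries}

The standard facts quoted here can be found in \cite{GV,H1,H2}. We may take $G$ to be the adjoint group. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with involution $\theta$, and let $g=k(g)e^{H(g)}n(g)$ be the Iwasawa decomposition. Put $o=eK$, $P=MAN$, $B=K/M=G/P$, $A(gK,kM)=-H(g^{-1}k)$, $\bar N=\theta N$ and $n=\dim N$. Let $W$ be the Weyl group and $\fa^+$ the positive chamber.

Products over $\alpha$ run over the indivisible positive roots. With $\lambda_\alpha=\langle\lambda,\alpha\rangle$ and $\vartheta(\tau)=\tau(1+\tau^2)^{-1/2}$, put
$$p(\lambda)=\prod_\alpha\lambda_\alpha,\qquad \varpi(\lambda)=\prod_\alpha\vartheta(\lambda_\alpha),\qquad \beta(\lambda)=\prod_\alpha(1+|\lambda_\alpha|)^{-(m_\alpha+m_{2\alpha})/2},$$
where $m_\alpha$ is the multiplicity. The function $\beta$ is $W$-invariant, and $\varpi(w\lambda)=\det(w)\varpi(\lambda)$. We have
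\begin{equation}\label{cfn}
|\bc(\lambda)|\asymp\beta(\lambda)/|\varpi(\lambda)|,\qquad c(1+|\lambda|)^{-n}\le\beta(\lambda)^2\le1 .
\end{equation}
Positive constants $C,c,\epsilon$ do not depend on $\lambda$ unless this is indicated.

The map $y\mapsto k(y)M$ is a diffeomorphism of $\bar N$ onto the open cell $\Omega\subset B$, and the translates $w\Omega$, $w\in W$, cover $B$. With suitable normalizations,
$$db=e^{-2\rho(H(y))}dy\quad(b=k(y)M),\qquad dx=e^{2\rho(h)}dy\,dh\quad(x=ye^h\cdot o).$$
We have $|A(x,b)|\le\dist(o,x)$ and $\dist(ye^h\cdot o,y'e^{h'}\cdot o)\ge|h-h'|$.

For $\lambda\in\fa^*$ the representation
$$\pi_\lambda(g)v(b)=e^{(i\lambda+\rho)A(g\cdot o,b)}v(g^{-1}b)$$
is unitary on $L^2(B)$, and $\cP_\lambda F(g\cdot o)=\langle\pi_\lambda(g)1,\bar F\rangle$. So a translate of $\cP_\lambda F$ is the Poisson transform of a function with the same norm as $F$. The map $\cP_\lambda$ is injective on distributions, hence $1$ is a cyclic vector. Since $\langle\pi_\lambda(g)1,\pi_\lambda(g')1\rangle=\phi_\lambda(g'^{-1}g)$ and $\phi_{w\lambda}=\phi_\lambda$, there are unique unitary operators $U(w,\lambda)$ with
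$$U(w,\lambda)\pi_\lambda(g)1=\pi_{w\lambda}(g)1\qquad(g\in G).$$
They intertwine $\pi_\lambda$ and $\pi_{w\lambda}$, and $U(w'w,\lambda)=U(w',w\lambda)U(w,\lambda)$. For real $\lambda$ we shall also use
\begin{gather}
|\phi_\lambda(x)|\le Ce^{-\epsilon\dist(o,x)},\qquad |\phi_{\lambda+z\rho}|\le1\quad(|\operatorname{Im}z|\le1),\label{phi}\\
\int_Ku(gk\cdot x)\,dk=u(g\cdot o)\,\phi_\lambda(x)\qquad(u\in\mathcal E_\lambda).\label{mean}
\end{gather}
As in \cite{Ku}, the Helgason Fourier transform is $\widetilde f(\lambda,b)=\int_Xf(x)e^{(i\lambda+\rho)A(x,b)}dx$. For real $\lambda$,
\begin{equation}\label{dual}
\int_B\widetilde f(\lambda)F=\int_Xf\,\cP_\lambda F,\qquad
\|\widetilde f(\lambda)\|_2^2=\iint f(x)\overline{f(x')}\phi_\lambda(x'^{-1}x)\,dx\,dx'.
\end{equation}

Put $\langle y\rangle=1+|\log y|$ for $y\in\bar N$. The maps $\exp:\bar{\mathfrak n}\to\bar N$, $g\mapsto k(g)$ and $g\mapsto e^{H(g)}$ are semialgebraic, and so are derivatives and inverses of semialgebraic diffeomorphisms. We use the \L ojasiewicz inequality in the following form \cite[\S2.6]{BCR}.

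\smallskip
(\L) {\it A continuous semialgebraic function of $y\in\R^k$ and of a parameter in a compact semialgebraic set grows at most polynomially in $y$. If it tends to $0$ uniformly as $y\to\infty$, then it is $O(|y|^{-\epsilon})$ for some $\epsilon>0$.}
\smallskip

Finally, for $\lambda\in\fa^*$ and $0<\delta\le1$ there is $\varrho\in[\delta/2,\delta]$ such that
\begin{equation}\label{circle}
|\lambda_\alpha+z\rho_\alpha|\ge c\,(|\lambda_\alpha|+\delta)\qquad\text{for all $\alpha$ and all $z\in\C$ with }|z|=\varrho .
\end{equation}
Indeed, it is enough to take $\varrho$ at distance at least $c\delta$ from each of the numbers $|\lambda_\alpha|/\rho_\alpha$.

The next two lemmas are variants of known results. The first follows an argument of Anker \cite{An}.

\begin{Lemma}\label{local}
For compact $E\subset X$ and all $\lambda\in\fa^*$ we have $\|\cP_\lambda F\|_{L^2(E)}\le C_E\,\beta(\lambda)\|F\|_2$.
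\end{Lemma}

\begin{proof}
Let $f$ be supported in $E$ with $\|f\|_2=1$. Put $g(\mu)=p(\mu)\widetilde f(\mu)$ and $\omega(\mu)=\beta(\mu)\prod_\alpha(1+|\mu_\alpha|)$. The Plancherel theorem and \eqref{cfn} give $\int\|g(\mu)\|_2^2\,\omega(\mu)^{-2}d\mu\le C$.

For each $b$, the function $g(\cdot)(b)$ is the Euclidean Fourier transform of a distribution supported in a fixed ball. Hence $g(\nu)=\int\eta(\nu-\mu)g(\mu)\,d\mu$ for complex $\nu$, where $\eta$ is the Fourier transform of a fixed test function. Since $\omega(\mu)\le C\omega(\lambda)(1+|\mu-\lambda|)^C$, the Cauchy--Schwarz inequality gives $\|g(\lambda+z\rho)\|_2\le C\omega(\lambda)$ for $|z|\le1$.

Divide by $p$ on the circle \eqref{circle} with $\delta=1$ and apply the maximum principle. This gives $\|\widetilde f(\lambda)\|_2\le C\beta(\lambda)$, and \eqref{dual} finishes the proof.
\end{proof}

Fix a nonempty open cone $\mathcal V$ whose closure lies in $\fa^+\cup\{0\}$. On $\mathcal V$, far from the origin, the density of the Cartan decomposition is comparable to $e^{2\rho(h)}$.

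\begin{Lemma}\label{sph}
Let $\lambda\in\fa^*$ and $d=d(\lambda)$. For all sufficiently large $h_1\in\mathcal V$,
$$\int_{|h-h_1|\le1}e^{\rho(h)}|\phi_\lambda(e^h)|\,dh\ge c_\lambda|h_1|^{d}.$$
If $\lambda$ is regular, then $\liminf_{R\to\infty}R^{-r}\int_{B(o,R)}|\phi_\lambda|^2\ge c\,|\bc(\lambda)|^2$.
\end{Lemma}

\begin{proof}
The function $\mathbf b=p\,\bc$ is holomorphic and nonzero near $\fa^*$. For large $h$ in a slightly wider cone, the Harish-Chandra expansion \cite[Chapter 4]{GV} reads
$$p(\mu)e^{\rho(h)}\phi_\mu(e^h)=\sum_{w\in W}\det(w)\,\mathbf b(w\mu)e^{iw\mu(h)}\big(1+O(e^{-\epsilon|h|})\big).$$
The errors are holomorphic and locally uniform for $\mu$ near $\fa^*$. Put $\mu=\lambda+z\rho$. Then $p(\mu)$ has a zero of exact order $d$ at $z=0$. Comparing the coefficients of $z^d$ gives
$$e^{\rho(h)}\phi_\lambda(e^h)=\sum_{\nu\in W\lambda}p_\nu(h)e^{i\nu(h)}+O_\lambda(|h|^{d-1}),$$
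where the $p_\nu$ are homogeneous polynomials of degree $d$. The polynomial $p_\lambda$ is a nonzero multiple of $\sum_{w\lambda=\lambda}\det(w)\,(w\rho(h))^d$. By Weyl's denominator formula it is therefore a nonzero multiple of $\prod_{\lambda_\alpha=0}\alpha(h)$.

Replacing $p_\nu(h)$ by $p_\nu(h_1)$ costs $O_\lambda(|h_1|^{d-1})$. The first claim now follows from the linear independence of the functions $e^{i\nu}$ on the unit ball. For regular $\lambda$ we have $p_{w\lambda}=\bc(w\lambda)$. Distinct exponentials are asymptotically orthogonal on $\mathcal V\cap\{|h|\le R\}$, which gives the second claim.
\end{proof}

\section{Proof of Theorem \ref{main}}

Both theorems rest on the following estimate, which is uniform on all of $\fa^*$.

\begin{Proposition}\label{fund}
Let $\lambda\in\fa^*$, $t>0$ and $R=\ell(\lambda)+\ell(t)$. Then, with $C$ depending only on $X$,
$$(\cP_\lambda F)^*(t)\le C\,t^{-1/2}\,\ell(\lambda)^{1/2}R^{(r-1)/2}\,\beta(\lambda)\prod_\alpha\frac{1+|\lambda_\alpha|}{|\lambda_\alpha|+R^{-1}}\ \|F\|_2 .$$
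\end{Proposition}

We need three lemmas. Write $C_b^\infty$ for the smooth functions all of whose derivatives are bounded. For a vector valued function $f$ on $\R$ define the even function
$$f^\sharp(\tau)=(f^0(\tau),f^1(\tau))=\Big(\frac{f(\tau)+f(-\tau)}2,\ \frac{f(\tau)-f(-\tau)}{2\vartheta(\tau)}\Big).$$
Then $f=f^0+\vartheta f^1$ and $\|f^\sharp\|_{C^k}\le C_k\|f\|_{C^{k+1}}$.

\begin{Lemma}\label{jets}
Let $r=1$. Identify $\tau\in\R$ with $\tau\alpha$, where $\alpha$ is the simple root, and put $U_\tau=U(-1,\tau)$. Let $j$ be the map taking a function on $B$ to its $m$-jet at $eM$, and let $\cJ$ be the space of these jets. There are finitely many $\sigma_i\in C_b^\infty(\R\times B)$, and even maps $\xi_i\in C_b^\infty(\R,(\cJ^2)^*)$, such that for every $f\in C^1(\R,\cJ)$ the function
$$\mathcal Lf(\tau)=\sum_i\big\langle\xi_i(\tau),f^\sharp(\tau)\big\rangle\,\sigma_i(\tau)$$
satisfies $U_\tau\mathcal Lf(\tau)=\mathcal Lf(-\tau)$ and $j\mathcal Lf(\tau)=f(\tau)$ for all $\tau$.
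\end{Lemma}

\begin{proof}
Consider the functions
$$\sigma(\tau)=(1+\tau^2)^{-k/2}\pi_\tau(Y_1)\cdots\pi_\tau(Y_k)1\qquad(k\ge0,\ Y_i\in\mathfrak p).$$
They satisfy $U_\tau\sigma(\tau)=\sigma(-\tau)$. Embed $B$ as a sphere in $\mathfrak p$. For a suitable radius, $\pi_\tau(Y)$ is the sum of multiplication by $i\tau\langle Y,\cdot\rangle$ and a differential operator independent of $\tau$. Hence $\sigma\in C_b^\infty$, and
$$\sigma(\tau)\longrightarrow(\pm i)^k\langle Y_1,\cdot\rangle\cdots\langle Y_k,\cdot\rangle\quad\text{in }C^\infty(B)\quad\text{as }\tau\to\pm\infty .$$
In particular $(j\sigma)^\sharp$ is continuous on $[0,\infty]$. We claim that for each $\tau\in[0,\infty]$ the vectors $(j\sigma)^\sharp(\tau)$ span $\cJ^2$.

At $\tau=\infty$ they span all pairs formed by the jet of an even polynomial and the jet of an odd polynomial. This is all of $\cJ^2$, because a polynomial can have arbitrary jets at two antipodal points.

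Suppose the claim fails at a finite $\tau$. Then there are distributions $T,T'$ supported at $eM$, not both zero, such that the function
\begin{align*}
g&\mapsto T(\pi_\tau(g)1)+T'(\pi_{-\tau}(g)1)&&\text{if }\tau>0,\\
g&\mapsto \partial_\tau T(\pi_\tau(g)1)\big|_{\tau=0}+T'(\pi_0(g)1)&&\text{if }\tau=0,
\end{align*}
vanishes to infinite order at $o$. It is real analytic on $X$, so it vanishes identically.

Let $a_s\in A$ satisfy $\alpha(\log a_s)=s$. On the functions $y\mapsto e^{-(i\tau+\rho)H(y)}v(k(y)M)$ on $\bar N$, the operator $\pi_\tau(a_s)$ acts as $e^{(i\tau+\rho)s}$ times the dilation $y\mapsto a_s^{-1}ya_s$. Decomposing $T$ into homogeneous parts in this picture, we get a finite sum $T=\sum_{k\ge0}T_k^\tau$, smooth in $\tau$, with
$$T(\pi_\tau(a_sg)1)=\sum_ke^{(i\tau+\rho+k)s}\,T_k^\tau(\pi_\tau(g)1).$$
The same holds for $T'$. Now replace $g$ by $a_sg$ in the vanishing identity. If $\tau>0$, the exponents $i\tau+\rho+k$ and $-i\tau+\rho+k'$ are all distinct. If $\tau=0$, the coefficient of $se^{(\rho+k)s}$ is $iT_k^0(\pi_0(g)1)$. In both cases every $T_k^\tau(\pi_\tau(g)1)$ vanishes, so $\cP_\tau T=0$ and $T=0$. Then $T'=0$ as well. This contradiction proves the claim.

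By compactness, finitely many functions $\sigma_i$ suffice for all $\tau\in[0,\infty]$. The matrix $\Gamma(\tau)$ with columns $(j\sigma_i)^\sharp(\tau)$ is even, belongs to $C_b^\infty$, and satisfies $\Gamma\Gamma^*\ge c$. Take for $\xi_i$ the rows of $\Gamma^*(\Gamma\Gamma^*)^{-1}$.
\end{proof}

We return to arbitrary rank. Let $\cS_m$ be the space of $C^m$ functions on $\fa^*\times B$ whose derivatives of order at most $m$ are bounded and vanish on $\fa^*\times(B\setminus\Omega)$. We write $v_\lambda=v(\lambda,\cdot)$.

\begin{Lemma}\label{decomp}
For every $m$ there is $\psi\in\cS_m$ such that
$$\varpi(\lambda)\,1=\sum_{w\in W}\det(w)\,U(w,\lambda)^{-1}\psi_{w\lambda}\qquad\text{for all }\lambda\in\fa^*.$$
\end{Lemma}

\begin{proof}
Define $(Jv)_\lambda=\sum_w\det(w)U(w,\lambda)^{-1}v_{w\lambda}$. The operator $J$ commutes with the left translations $L_k$, $k\in K$. For a reflection $s$, call $v$ \emph{$s$-invariant} if $U(s,\lambda)v_\lambda=v_{s\lambda}$ for all $\lambda$. Pairing $w$ with $sw$ shows that $Jv=0$ for such $v$.

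\emph{Step 1: reduction to rank one} (compare \cite{Sc}). Let $s$ be the reflection in a simple root $\alpha$. Let $G_1$ be the rank one subgroup generated by the root spaces of the multiples of $\alpha$, with maximal compact subgroup $K_1=K\cap G_1$ and boundary $\mathbb S=K_1M/M$. Represent $s$ in $K_1$. Let $N^\alpha$ be the unipotent radical of the parabolic subgroup $P_\alpha=G_1P$, and put $\bar N^\alpha=\theta N^\alpha$. Write $\lambda=\tau\alpha+\lambda'$ with $\lambda'\perp\alpha$.

For $F\in L^2(B)$ and $k\in K$ put $F^k(\zeta)=F(k\zeta)$, $\zeta\in\mathbb S$. Then
\begin{equation}\label{fibre}
(U(s,\lambda)F)^k=U_\tau F^k\qquad\text{for almost every }k,
\end{equation}
where $U_\tau$ is the operator of $G_1$. By density it suffices to check this for $F=\pi_\lambda(g)1$. Write $g^{-1}k\in Kg_1e^{h}N^\alpha$ with $g_1\in G_1$ and $\alpha(h)=0$. Then $H(g^{-1}kl)=H(g_1l)+h$ for $l\in K_1$. So $F^k=e^{-(i\lambda+\rho)(h)}\pi_\tau(g_1^{-1})1$, where $\pi_\tau$ is the principal series of $G_1$. Since $s\lambda(h)=\lambda(h)$, \eqref{fibre} follows.

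The operator $U_\tau$ commutes with the action of $K_1M$ on $\mathbb S$. Hence a continuous $v$ is $s$-invariant as soon as $U_\tau v_\lambda^k=v_{s\lambda}^k$ for all $\lambda$ and for one $k$ in each coset of $K_1M$.

\emph{Step 2: for each $m$ there is $m'$ with $JL_s\cS_{m'}\subset J\cS_m$.} The set
$$\Omega'=\bar N^\alpha P_\alpha/P=\Omega\sqcup\bar N^\alpha sP/P$$
is open and stable under $s$. The map
$$\Theta:\bar N^\alpha\times\mathbb S\to\Omega',\qquad\Theta(y,\zeta)=k(ys)\zeta,$$
is a semialgebraic diffeomorphism. It takes $\bar N^\alpha\times\{eM\}$ onto $\Omega'\setminus\Omega$. By (\L), each derivative of $\Theta$ and of $\Theta^{-1}$ is bounded by a power of $\langle y\rangle$, and $\dist(\Theta(y,\zeta),B\setminus\Omega')\le C\langle y\rangle^{-\epsilon}$. (If $r=1$, the variable $y$ is absent.)

Let $v\in\cS_{m'}$. Then $L_sv$ vanishes to order $m'$ on $B\setminus\Omega'$. Given $a>0$, Taylor's formula shows that, for $m'$ large enough, all derivatives of order at most $2m+1$ of
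$$(\lambda,y,\zeta)\mapsto L_sv(\lambda,\Theta(y,\zeta))$$
are $O(\langle y\rangle^{-a})$, uniformly in $\lambda$. Let $f(\tau,\lambda',y)$ be the $m$-jet of this function in $\zeta$ at $eM$. Apply $\mathcal L$ in the variable $\tau$, with $\lambda'$ and $y$ as parameters. The derivatives of $\mathcal Lf$ of order at most $m$ are $O(\langle y\rangle^{-a})$.

Define $\sigma=\mathcal Lf\circ\Theta^{-1}$ on $\fa^*\times\Omega'$, and $\sigma=0$ elsewhere. If $a$ is large, the derivatives of $\sigma$ of order at most $m$ are bounded and tend uniformly to $0$ at the boundary of $\Omega'$. So $\sigma$ is $C^m$ and vanishes to order $m$ off $\Omega'$. It is $s$-invariant by Step 1.

The difference $L_sv-\sigma$ has zero $m$-jet in $\zeta$ at $eM$, for all $\lambda$ and $y$. Hence all its derivatives of order at most $m$ vanish on $\Omega'\setminus\Omega$ as well. Thus $L_sv-\sigma\in\cS_m$ and $JL_sv=J(L_sv-\sigma)$.

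\emph{Step 3.} Represent each $w\in W$ by a product of representatives of simple reflections. Since $J$ commutes with translations, repeated use of Step 2 gives $JL_w\cS_{m''}\subset J\cS_m$ for large $m''$. A partition of unity subordinate to the sets $w\Omega$ writes the function $(\lambda,b)\mapsto\varpi(\lambda)$ as $\sum_wL_wv_w$, with $v_w\in\cS_{m''}$. Hence $J\varpi\in J\cS_m$. Finally, $J\varpi=|W|\varpi$.
\end{proof}

Let $h_0\in\fa$ satisfy $\alpha(h_0)=1$ for all simple roots $\alpha$, and let $\cT=\R h_0+\{|h|\le1\}$.

\begin{Lemma}\label{tube}
For all $\lambda\in\fa^*$,
$$|\varpi(\lambda)|\,\|\cP_\lambda F\|_{L^{2,\infty}(\bar Ne^{\cT}\cdot o)}\le C\beta(\lambda)\ell(\lambda)^{1/2}\|F\|_2 .$$
\end{Lemma}

\begin{proof}
Take $\psi$ from Lemma \ref{decomp}, with $m$ large depending on $X$. Then
$$\varpi(\lambda)\cP_\lambda F(g\cdot o)=\sum_w\det(w)\big\langle\pi_{w\lambda}(g)\psi_{w\lambda},U(w,\lambda)\bar F\big\rangle .$$
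Since $\beta$ and $\ell$ are $W$-invariant, it is enough to prove the stated bound for the function $u(g)=\int_B(\pi_\lambda(g)\psi_\lambda)F$ on $\bar NA$. Put
$$f(y)=e^{(i\lambda-\rho)H(y)}F(k(y)M),\qquad\Psi(y)=e^{-(i\lambda+\rho)H(y)}\psi_\lambda(k(y)M).$$
Then $\|f\|_{L^2(\bar N)}=\|F\|_2$, and a change of variables gives
$$u(ye^h)=e^{(i\lambda-\rho)(h)}T_hf(y),\qquad T_hf(y)=\int_{\bar N}\Psi(z)f(y\,e^hze^{-h})\,dz .$$
In particular $|u|^2dx=|T_hf(y)|^2dy\,dh$. By (\L) we have $\dist(k(y)M,B\setminus\Omega)\le C\langle y\rangle^{-\epsilon}$, and
\begin{equation}\label{kernel}
|\Psi(y)|\le C\langle y\rangle^{-a},\qquad|\nabla\Psi(y)|\le C(1+|\lambda|)\langle y\rangle^{-a}.
\end{equation}
Here $a$ is as large as we wish if $m$ is large.

Fix a closed ball $Q\subset\fa$ with $\cT\subset Q+\mathbb Zh_0$. We first show that
\begin{equation}\label{slab}
\int_{Q+h_1}\|T_hf\|_2^2\,dh\le C\beta(\lambda)^2\|f\|_2^2\qquad\text{for all }h_1\in\fa .
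\end{equation}
Conjugating by a dilation of $\bar N$, we may assume that $h_1=0$. Let $O$ be a compact neighbourhood of the identity in $\bar N$. We have $u(g)=u(g,g)$, where
$$u(g,g')=\cP_\lambda\big(\psi_\lambda(g'^{-1}\cdot)F\big)(g\cdot o).$$
Apply the Sobolev inequality in $g'$ on a compact neighbourhood of $Oe^Q$ in $\bar NA$, and then Lemma \ref{local} in $g$. The elements $g'$ preserve $B\setminus\Omega$ and act by uniformly Lipschitz maps. So the $g'$-derivatives of $\psi_\lambda(g'^{-1}k(y)M)$ of order at most $\dim X$ are $O(\langle y\rangle^{-a})$. We obtain
$$\int_Q\int_O|T_hf(y)|^2dy\,dh\le C\beta(\lambda)^2\int_{\bar N}\langle y\rangle^{-2a}|f(y)|^2dy .$$
Apply this to all left translates of $f$ and integrate over the translations. This proves \eqref{slab}.

Let $\kappa=\int\Psi$. As $k\to\infty$, $T_{h+kh_0}f\to\kappa f$ in $L^2$, uniformly for $h\in Q$. So \eqref{slab} gives $|\kappa|\le C\beta(\lambda)$. Fix $\chi\in C_c^\infty(\bar N)$ with integral $1$, and write
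$$T_h=\kappa V_h+D_h,$$
where $V_h$ and $D_h$ are defined like $T_h$, with kernels $\chi$ and $\Psi_0=\Psi-\kappa\chi$.

For $h\in\cT$ we have $|V_hf|\le CM_0f$, where $M_0$ is the Hardy--Littlewood maximal operator of $\bar N$ for the dilations generated by $h_0$. It is bounded on $L^2$ \cite[Chapter I]{St}. As in \cite{Ku}, we integrate $e^{2\rho(h)}dh$ over the set of $h\in\cT$ with $e^{\rho(h)}<C|\kappa|M_0f(y)/s$. This shows that
$$\big|\{ye^h\cdot o:\ h\in\cT,\ e^{-\rho(h)}|\kappa V_hf(y)|>s\}\big|\le Cs^{-2}\beta(\lambda)^2\|f\|_2^2 .$$

The remaining term is in $L^2$. Define $\mathbf D_k:L^2(\bar N)\to L^2(\bar N\times Q)$ by $\mathbf D_kf(y,h)=D_{h+kh_0}f(y)$. By \eqref{slab}, $\|\mathbf D_k\|\le C\beta(\lambda)$.

Let $k'\ge k$, let $h,h'\in Q$, and put $h''=h'-h+(k'-k)h_0$. Since $\int\Psi_0=0$, a dilation and \eqref{kernel} give
\begin{align*}
\|D_{h+kh_0}D_{h'+k'h_0}^*\|&\le\int|\Psi_0(z)|\,\big\|\Psi_0(\cdot\,e^{h''}ze^{-h''})-\Psi_0\big\|_1\,dz\\
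&\le C(1+|\lambda|)e^{-(k'-k)} .
\end{align*}
Therefore $\|\mathbf D_k\mathbf D_{k'}^*\|\le C\min\{\beta(\lambda)^2,(1+|\lambda|)e^{-|k-k'|}\}$ for all $k,k'$. By \eqref{cfn}, the sum of these bounds over $k'$ is at most $C\beta(\lambda)^2\ell(\lambda)$. Schur's test, applied to the matrix $(\mathbf D_k\mathbf D_{k'}^*)$, yields
$$\int_{\cT}\|D_hf\|_2^2\,dh\le\sum_k\|\mathbf D_kf\|^2\le C\beta(\lambda)^2\ell(\lambda)\|f\|_2^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{fund}]
Let $E\subset X$ have measure $t$, and let $|f|\le\mathbf 1_E$. We estimate $\|\widetilde f(\lambda)\|_2$.

\emph{Step 1: localization in $\fa$.} Tile $\fa$ by cubes $I$ of side $C_0R$, and let $f_I$ be the part of $f$ on $\bar Ne^I\cdot o$. Each cube is covered by $CR^{r-1}$ translates of $\cT$. Lemma \ref{tube} holds on each translate, by the action of $A$. Adding the distribution functions and using \eqref{dual}, we get
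$$\varpi(\lambda)^2\|\widetilde{f_I}(\lambda)\|_2^2\le C\beta(\lambda)^2\ell(\lambda)R^{r-1}\,|E\cap\bar Ne^I\cdot o| .$$
Divide the cubes into $2^r$ classes, so that distinct cubes in one class are at distance at least $C_0R$. By \eqref{dual} and \eqref{phi}, the cross terms within a class total at most $Ct^2e^{-\epsilon C_0R}$. By \eqref{cfn} this is at most $Ct\beta(\lambda)^2$ if $C_0$ is large. Hence
\begin{equation}\label{real}
\varpi(\lambda)^2\|\widetilde f(\lambda)\|_2^2\le Cb,\qquad\text{where }b=t\,\beta(\lambda)^2\ell(\lambda)R^{r-1}.
\end{equation}

\emph{Step 2: passing to the walls.} For $|z|<1$ put
$$\Phi(z)=\iint f(x)\overline{f(x')}\phi_{\lambda+z\rho}(x'^{-1}x)\,dx\,dx',\qquad g(z)=\Phi(z)\prod_\alpha\Big(\frac{\lambda_\alpha+z\rho_\alpha}{1+|\lambda_\alpha|}\Big)^2 .$$
These functions are holomorphic. By \eqref{phi} and \eqref{cfn}, $|g|\le Ct^2\le Cbe^{CR}$ in the disc. By \eqref{real} at the points $\lambda+z\rho$, we have $|g|\le Cb$ on $(-1,1)$.

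In either half disc, the harmonic measure of the arc, seen from a point $z$ with $|z|\le1/2$, is $O(|z|)$. The two constants theorem therefore gives $|g(z)|\le Cb$ for $|z|\le1/R$. (Note that $R\ge2$.) Now apply the maximum principle to $\Phi$ on the circle \eqref{circle} with $\delta=1/R$. We get
$$\|\widetilde f(\lambda)\|_2^2=\Phi(0)\le Cb\prod_\alpha\Big(\frac{1+|\lambda_\alpha|}{|\lambda_\alpha|+R^{-1}}\Big)^2 .$$
Finally, $t(\cP_\lambda F)^*(t)\le\sup_{|E|=t}\int_E|\cP_\lambda F|\le\|F\|_2\sup_f\|\widetilde f(\lambda)\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on $\lambda$. Part i) is immediate from Proposition \ref{fund}.

For ii), let $u\in\mathcal E_\lambda\cap\Lambda_\gamma$, and put $\nu=2\gamma+1=r+2d(\lambda)$. (This implication can also be deduced from \cite{Ka1,Ka2}.) By \eqref{mean},
$$u(g\cdot o)\int_{B(o,1)}|\phi_\lambda|^2=\int_{B(o,1)}u(gx)\overline{\phi_\lambda(x)}\,dx,$$
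so $\|u\|_\infty\le C\|u\|_{\Lambda_\gamma}$. Hence for $R\ge1$,
\begin{equation}\label{ball}
\int_{B(o,R)}|u|^2\le C\|u\|_{\Lambda_\gamma}^2\Big(1+\int_1^{e^{CR}}\ell(t)^{2\gamma}\frac{dt}t\Big)\le CR^\nu\|u\|_{\Lambda_\gamma}^2 .
\end{equation}
Let $\chi_R(x)=\chi(\dist(o,x)/R)$, where $\chi\ge0$ is Lipschitz, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put
$$N_R=\int\chi_R|\phi_\lambda|^2,\qquad F_R=N_R^{-1}\,\widetilde{\chi_Ru}(-\lambda).$$
Summing Lemma \ref{sph} over disjoint unit balls gives $N_R\ge cR^\nu$ for large $R$. By \eqref{dual}, part i) and \eqref{ball}, the functions $F_R$ are bounded in $L^2(B)$. Moreover,
\begin{align*}
\cP_\lambda F_R(g\cdot o)&=N_R^{-1}\int\chi_R(x)\,u(x)\overline{\phi_\lambda(g^{-1}x)}\,dx,\\
u(g\cdot o)&=N_R^{-1}\int\chi_R(g^{-1}x)\,u(x)\overline{\phi_\lambda(g^{-1}x)}\,dx,
\end{align*}
the second identity by \eqref{mean}. For fixed $g$ the two cutoffs differ by $O(1/R)$. By \eqref{ball} and the Cauchy--Schwarz inequality, so do the two left sides. Thus $u=\cP_\lambda F$ for any weak limit point $F$ of $F_R$.

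For iii), choose about $R^{r-1}$ disjoint unit balls in $\fa$ with centres in $\mathcal V\cap\{2\rho(h)=R\}$. Let $E_R$ be the corresponding $K$-invariant subset of $X$. For large $R$ we have $|E_R|\asymp R^{r-1}e^R$, and Lemma \ref{sph} gives
$$\int_{E_R}|\phi_\lambda|\ge cR^{r-1+d(\lambda)}e^{R/2}\ge c\,|E_R|^{1/2}R^\gamma .$$
Let $u=\cP_\lambda F\neq0$, and choose $g$ with $u(g\cdot o)\ne0$. By \eqref{mean}, $\int_{gE_R}|u|\ge|u(g\cdot o)|\int_{E_R}|\phi_\lambda|$. With part i), this shows that for large $t$ and $0<\delta<1$,
$$c\,t^{1/2}\ell(t)^\gamma\le\int_0^tu^*\le C(\delta t)^{1/2}\ell(t)^\gamma+t\,u^*(\delta t),$$
where the constants depend on $F$ but not on $\delta$. Fixing a small $\delta$ proves the lower bound for large $t$. It then holds for all $t\ge2$, since $u^*$ is decreasing.
\end{proof}

\section{Proof of Theorem \ref{norm}}

The upper bound follows from Proposition \ref{fund}, \eqref{cfn} and the inequality $R\le2\ell(\lambda)\ell(t)$. As in \eqref{ball}, we have
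$$\int_{B(o,R)}|\phi_\lambda|^2\le1+C\,\cN(\lambda)^2R^r\qquad(R\ge1),$$
with $C$ independent of $\lambda$. So Lemma \ref{sph} gives $\cN(\lambda)\ge c|\bc(\lambda)|$. On the cones in the theorem, $|\bc(\lambda)|\asymp|\lambda|^{-n/2}$ for $|\lambda|\ge1$. It therefore remains to prove the following.

\begin{Proposition}\label{lower}
For regular $\lambda$ with $|\lambda|$ large, $\cN(\lambda)\ge c\,|\lambda|^{-n/2}(\log|\lambda|)^{r/2}$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a Knapp example.} Let $\delta=c_0|\lambda|^{-1/2}$, with $c_0$ small. Let $F_0$ be the $L^2$-normalized indicator function of the set $\{k(\exp Y)M: Y\in\bar{\mathfrak n},\ |Y|\le\delta\}$, and put $u_0=\cP_\lambda F_0$. We claim that
\begin{equation}\label{knapp}
|u_0(\exp(Z)e^{-h}\cdot o)|\ge c\,\delta^{n/2}e^{-\rho(h)}\qquad(Z\in\mathfrak n,\ |Z|\le\delta,\ h\in\fa^+).
\end{equation}
For $|Y|\le\delta$ we have $H(\exp Y)=O(\delta^2)$, because $\bar{\mathfrak n}\subset\mathfrak k+\mathfrak n$. Also $\exp(-Z)\exp Y\in\exp(Y')Me^{h'}N$, with $Y'\in\bar{\mathfrak n}$, $Y'=O(\delta)$ and $h'=O(\delta^2)$. Since $\Ad(e^h)$ contracts $\bar{\mathfrak n}$,
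\begin{align*}
A(\exp(Z)e^{-h}\cdot o,\,k(\exp Y)M)&=H(\exp Y)-H(\exp\Ad(e^h)Y')-h-h'\\
&=-h+O(\delta^2).
\end{align*}
So the phase of the integrand varies by $O(c_0^2)$, which proves \eqref{knapp}.

\emph{Step 2: randomization.} Let $g$ be a random element of a compact subset of $G$, and let $|E|\le1$. Then
\begin{equation}\label{khin}
\int_E\big(\mathbb E\,|u_0(g^{-1}x)|^2\big)^{1/2}dx\le C\,|E|^{1/2}\cN(\lambda).
\end{equation}
By continuity we may suppose that $g$ takes finitely many values $g_i$, with probabilities $p_i$. Write $u_0(g_i^{-1}\cdot)=\cP_\lambda F_i$ with $\|F_i\|_2=1$, and put $F=\sum\pm p_i^{1/2}F_i$. We have $\int_E|\cP_\lambda F|\le C|E|^{1/2}\cN(\lambda)\|F\|_2$. Averaging over the signs and using Khintchine's inequality gives \eqref{khin}.

\emph{Step 3: choice of $g$.} Let $q$ be the largest integer with $64^q\le|\lambda|^{1/4}$, and put
$$\mathcal C=\Big\{\sum_{k=0}^{q-1}e_k4^k:\ e_k\in\{0,1\}\Big\}.$$
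Let $Z_1,\dots,Z_n$ be an orthonormal basis of $\mathfrak n$ consisting of root vectors, with roots $\alpha_i$. Then $\sum\alpha_i=2\rho$. Take independent random variables $z_i$, uniform in $\mathcal C$, and $y_i$, uniform in $[-8\cdot4^q,8\cdot4^q]$. Set
$$g=\exp\Big(\delta\sum y_i\,\theta Z_i\Big)\exp\Big(\delta\sum z_iZ_i\Big).$$
Consider points $x=\exp(\delta\sum v_iZ_i)e^{-h}\cdot o$, with $0\le v_i\le4^q$ and $h$ in
$$\mathcal R=\{h\in\fa:\ 1\le\alpha_i(h)\le q\log2\ \text{ for all }i\}.$$
We have $|\mathcal R|\asymp q^r$.

In the expression for $g^{-1}x$, move $e^{-h}$ to the left. The three resulting exponents have size $O(\delta8^q)$. Expand to first order, use $\theta Z_i\equiv-Z_i$ modulo $\mathfrak k$, and move $e^{-h}$ back. This gives $g^{-1}x=\exp(Z)e^{-h'}\cdot o$, where $Z\in\mathfrak n$ and
$$Z=\delta\sum_i\big(v_i-z_i+e^{-2\alpha_i(h)}y_i\big)Z_i+O(\delta^264^q),\qquad h'=h+O(\delta^264^q).$$
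Both errors are $o(\delta)$. By \eqref{knapp}, $|u_0(g^{-1}x)|^2\ge c\,\delta^ne^{-2\rho(h)}$ whenever
\begin{equation}\label{event}
|v_i-z_i+e^{-2\alpha_i(h)}y_i|\le\frac1{2\sqrt n}\qquad\text{for all }i .
\end{equation}

\emph{Step 4: choice of $E$.} For $1\le k\le q$, let $I_k$ be the union of the $2^k$ intervals $[l4^{q-k},(l+1)4^{q-k})$, $l\in\mathbb Z$, that meet $\mathcal C$. Then $|I_k|=4^q2^{-k}$. Define $k_i=k_i(h)$ by $2^{k_i}\le e^{\alpha_i(h)}<2^{k_i+1}$, so that $\prod2^{k_i}\asymp e^{2\rho(h)}$.

Let $E$ be the set of points $x$ with $h\in\mathcal R$ and $v_i\in I_{k_i}$ for all $i$. In these coordinates $dx$ is a constant multiple of $\delta^ne^{2\rho(h)}dv\,dh$. Hence
$$|E|\asymp q^r\delta^n4^{qn},$$
which is less than $1$ for large $\lambda$.

Let $x\in E$. With probability $2^{-k_i}$, the point $z_i$ lies in the same interval of $I_{k_i}$ as $v_i$. The variable $e^{-2\alpha_i(h)}y_i$ is uniform on an interval $[-a_i,a_i]$ with $2\cdot4^{q-k_i}\le a_i\le8\cdot4^{q-k_i}$. So the $i$-th inequality in \eqref{event} holds with probability at least $c\,2^{-k_i}4^{k_i-q}=c\,2^{k_i}4^{-q}$.

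By independence, \eqref{event} has probability at least $c\,4^{-qn}e^{2\rho(h)}$. Thus
$$\mathbb E\,|u_0(g^{-1}x)|^2\ge c\,\delta^n4^{-qn}\qquad\text{for all }x\in E .$$
Now \eqref{khin} gives $\cN(\lambda)^2\ge c\,\delta^n4^{-qn}|E|\ge c\,q^r\delta^{2n}$, as required.
\end{proof}

\section{Some consequences}

We begin with the endpoint restriction theorem. Put
$$\|f\|_{\Lambda_\gamma'}=\int_0^\infty f^*(t)\,t^{-1/2}\ell(t)^\gamma\,dt,$$
so that $\Lambda_0'=L^{2,1}(X)$.

\begin{Theorem}\label{restr}
Let $\lambda\in\fa^*$ and $\gamma=\frac{r-1}2+d(\lambda)$. Then
$$\Big(\int_B|\widetilde f(\lambda,b)|^2db\Big)^{1/2}\le C_\lambda\|f\|_{\Lambda_\gamma'},$$
and $\gamma$ cannot be lowered. For regular $\lambda$ the best constant is comparable to $\cN(\lambda)$, uniformly in $\lambda$.
\end{Theorem}

\begin{proof}
We have $|\int fu|\le\|f\|_{\Lambda'_\gamma}\|u\|_{\Lambda_\gamma}$. Conversely, testing against functions with $|f|=\mathbf 1_E$ shows that $\|u\|_{\Lambda_\gamma}\le2\sup\{|\int fu|:\|f\|_{\Lambda_\gamma'}\le1\}$. All the assertions now follow from \eqref{dual} and Theorem \ref{main}.
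\end{proof}

\begin{Corollary}\label{proj}
The operator $f\mapsto f*\phi_\lambda$ is bounded from $\Lambda'_\gamma$ to $\Lambda_\gamma$. For regular $\lambda$ its norm is comparable to $\cN(\lambda)^2$. In particular, if $r=1$, the spectral projection $f\mapsto|\bc(\lambda)|^{-2}f*\phi_\lambda$ has norm comparable to $\log(e+|\lambda|)$ from $L^{2,1}(X)$ to $L^{2,\infty}(X)$, for all $\lambda\ne0$.
\end{Corollary}

\begin{proof}
Note that $\cN(-\lambda)=\cN(\lambda)$, by complex conjugation. The upper bound follows from $f*\phi_\lambda=\cP_\lambda\widetilde f(-\lambda)$. The lower bound follows from $\|\widetilde f(-\lambda)\|_2^2=\int(f*\phi_\lambda)\bar f$ and Theorem \ref{restr}. Now apply Theorem \ref{norm}.
\end{proof}

\begin{Remark}\label{wall}
The equivalence $\cN(\lambda)\asymp|\bc(\lambda)|\ell(\lambda)^{r/2}$ does not extend to all regular $\lambda$ in higher rank. Let $X=X_1\times X_2$, with both factors of rank one, and let $\lambda=(\tau,1)$ with $\tau\ge1$.

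On $X_1$, repeat Step 1 of the proof of Proposition \ref{fund} for $L^2$ functions, using \eqref{slab} in place of Lemma \ref{tube}. This gives
$$\int_{E_1}|\cP_\tau F_1|^2\le C|\bc(\tau)|^2(\ell(\tau)+\ell(t))\|F_1\|_2^2\qquad(|E_1|\le t).$$
Let $F$ be a function on $B_1\times B_2$ with $\|F\|_2=1$, and put $g(x_1)=\|(\cP_\tau\otimes I)F(x_1,\cdot)\|_{L^2(B_2)}$. Then $\int_{E_1}g^2$ satisfies the same bound.

Let $E\subset X$ have measure $t$, and let $m(x_1)$ be the measure of its section at $x_1$. We have $|\cP_\lambda F(x_1,x_2)|\le g(x_1)$. Combining this with Theorem \ref{main} on $X_2$, and treating $m\le1$ and $m>1$ separately, we get
$$\int_E|\cP_\lambda F|\le C\int_{X_1}\min(m,m^{1/2})\,g\le C\,t^{1/2}\Big(\int_0^t(g^*)^2\Big)^{1/2}.$$
Hence $\cN(\lambda)\le C|\bc(\lambda)|\ell(\lambda)^{1/2}$, although $r/2=1$.
\end{Remark}

\end{document}
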